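# Minimizing Tardy Processing Time in Linear Time: A Short Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Wennmann showed that $1\|\sum p_jU_j$ can be solved in Las Vegas time $O(P\log P)$ and in deterministic time $O(P\log^{1+o(1)}P)$, where $P$ is the total processing time. Their proof rests on data structures for dynamic strings. We replace these by an observation about four entries of a bit array. The result is a nine-line deterministic algorithm that uses only arrays and unsorted lists and runs in time $O(P)$. The proof is self-contained. The same argument gives time $O(P^m)$ on any fixed number $m$ of machines.

## 1. Introduction

We are given $n\ge1$ jobs with positive integer processing times $p_j$ and due dates $d_j$. They are to be run one after another on a single machine, starting at time $0$. A job is *tardy* if it finishes after its due date. The problem $1\|\sum p_jU_j$ asks for an order that minimizes the total processing time of the tardy jobs.

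Put $P=\sum_jp_j$, so that $n\le P$. As in [6], we use a word RAM with $\Theta(\log P)$-bit words, in which each job occupies $O(1)$ words.

### Previous results

Lawler and Moore [10] gave an $O(nP)$-time dynamic program. Later algorithms, based on convolution, take time $\tilde O(P^{7/4})$ [4], $\tilde O(P^{5/3})$ [9] and $\tilde O(P^{7/5})$ [13]. The Strong Exponential Time Hypothesis excludes time $P^{1-\varepsilon}n^{O(1)}$, already for the special case Subset Sum [1].

To our knowledge, the best bounds in terms of $P$, and the simplest proof of a near-linear bound, are due to Fischer and Wennmann [6]. They obtain Las Vegas time $O(P\log P)$ and deterministic time $O(P\log^{1+o(1)}P)$. For a fixed number $m$ of identical machines, their bounds are $O(P^m\log P)$ and $O(P^m\log^{1+o(1)}P)$. Their proof has four parts:

1. the Lawler–Moore recurrence;
2. an $O(P)$ bound on the number of insertions that the recurrence makes;
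3. a "sum-cap" data structure that finds these insertions by string operations, following work on Modular Subset Sum [2, 3, 5];
4. dynamic strings supporting concatenation, splitting and longest common prefix queries, imported from [7] (randomized) and [8] (deterministic).

Most of the technical difficulty lies in part 4. Potępa's deterministic data structure for Modular Subset Sum [12] is not a substitute, because it needs to reorder the items, as noted in [6]. A preprint of Stoian [14] claims time $\tilde O(n+\max_jd_j)$ for a variant that also relies on dynamic strings. The later journal version of [6] lists that bound as open, and we do not address it.

### What is new

Call a set of jobs *feasible* if it can be run from time $0$, in some order, with no job tardy. Its *load* is its total processing time.

**Theorem 1.** *The problem $1\|\sum p_jU_j$ can be solved deterministically in time $O(P)$. Within this time, the algorithm outputs an optimal schedule and the set of all loads of feasible sets.*

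**Theorem 2.** *For every fixed $m$, the same problem on $m$ identical machines, $P_m\|\sum p_jU_j$, can be solved deterministically in time $O(P^m)$.*

These theorems imply both the randomized and the deterministic bounds of [6], and remove their logarithmic factors.

We keep parts 1 and 2 above and reprove each in a paragraph. We replace parts 3 and 4 by Lemma 4 and a while loop. The idea is as follows. To process job $j$, one needs the positions where the current table differs from its shift by $p_j$. These positions form arithmetic progressions whose difference is the *previous* processing time $p_{j-1}$. Each maximal such progression starts at one of four fixed offsets from a position found for the previous job. So we try these starting points and walk forward.

### Credit for ideas

Listing the symmetric difference of a set and its shift, and charging it to the new elements, comes from Modular Subset Sum [2, 3, 5]. Lemma 3 combines this with the counting argument of [6].

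The closest relative of our method is the recent linear-time algorithm for Modular Subset Sum by Le and Le [11]. It already uses runs in the direction of the previous item, and lets the growth in one step pay for the next step. It maintains sorted interval lists, reorders the items, and bounds the cost of sorting with a theorem from additive combinatorics. It does not treat due dates. Our walk needs no interval lists and no sorting of positions, and it works in the order that the due dates impose.

## 2. Proof of Theorem 1

For a set $S$, let $S[t]$ be $1$ if $t\in S$ and $0$ otherwise. We write $S+p=\{s+p:s\in S\}$ and $S+T=\{s+t:s\in S,\ t\in T\}$. The symbol $\triangle$ denotes symmetric difference.

### 2.1 The recurrence

The on-time jobs of any schedule form a feasible set, and any feasible set can be run first. It therefore suffices to find a feasible set of maximum load.

Replace each $d_j$ by $\min(d_j,P)$, which does not affect feasibility. Use counting sort to renumber the jobs in time $O(P)$ so that $d_1\le\dots\le d_n$.

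A feasible set can be run in order of increasing index. Indeed, suppose that job $b$ directly precedes job $a<b$ and both are on time. After swapping them, $a$ finishes earlier. Job $b$ finishes when $a$ used to, which is no later than $d_a\le d_b$.

Let $S_j$ be the set of loads of feasible subsets of $\{1,\dots,j\}$. Job $j$ is either omitted or run last, which gives the Lawler–Moore recurrence
$$
S_0=\{0\},\qquad S_j=S_{j-1}\cup\{t\in S_{j-1}+p_j:\ t\le d_j\}. \tag{1}
$$
For $1\le j\le n$, define
$$
D_j=S_{j-1}\,\triangle\,(S_{j-1}+p_j)=\{t\in\mathbb Z:\ S_{j-1}[t]\ne S_{j-1}[t-p_j]\}.
$$
All the sets $S_j$ and $D_j$ lie in $[0,P]$. Outside $S_{j-1}$, the sets $D_j$ and $S_{j-1}+p_j$ have the same elements. Hence
$$
S_j=S_{j-1}\cup\{t\in D_j:\ t\le d_j\}. \tag{2}
$$
Our task is thus to list the sets $D_j$.

### 2.2 Two lemmas

**Lemma 3.** $\sum_{j=1}^n|D_j|\le4P$.

*Proof.* The sets $S_{j-1}$ and $S_{j-1}+p_j$ have equal size, so exactly half of the elements of $D_j$ lie in $(S_{j-1}+p_j)\setminus S_{j-1}$. Each element of this half either belongs to $S_j\setminus S_{j-1}$ or exceeds $d_j$. In the second case it lies in $(d_j,d_j+p_j]$, because $S_{j-1}\subseteq[0,d_j]$. Therefore
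$$
|D_j|\le2\bigl(|S_j|-|S_{j-1}|+p_j\bigr).
$$
Summing over $j$ gives at most $2(|S_n|-1+P)\le4P$. ∎

Set $D_0=\{0\}$ and $p_0=1$.

**Lemma 4 (four points).** *Let $1\le j\le n$, $p=p_j$ and $q=p_{j-1}$. If $t\in D_j$, then*
$$
t\in D_{j-1}+\{0,\,p,\,q,\,p+q\}\qquad\text{or}\qquad t-q\in D_j .
$$

*Proof.* For $j=1$ we have $D_1=\{0,p\}$, so the first alternative holds.

Let $j\ge2$ and suppose that the first alternative fails. Then none of the four points $t,\ t-p,\ t-q,\ t-p-q$ lies in $D_{j-1}$. Since $t\notin D_{j-1}$ and $t-p\notin D_{j-1}$, the definition of $D_{j-1}$ gives
$$
S_{j-2}[t]=S_{j-2}[t-q]\qquad\text{and}\qquad S_{j-2}[t-p]=S_{j-2}[t-p-q].
$$
By (2), $S_{j-1}$ agrees with $S_{j-2}$ outside $D_{j-1}$, and hence at all four points. So both equalities also hold for $S_{j-1}$. Together with $t\in D_j$, they give
$$
S_{j-1}[t-q]=S_{j-1}[t]\ne S_{j-1}[t-p]=S_{j-1}[t-q-p].
$$
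This says that $t-q\in D_j$. ∎

### 2.3 The algorithm

```
1  S ← {0};  L_0 ← {0};  p_0 ← 1
2  for j = 1, ..., n:
3      p ← p_j;  q ← p_{j-1};  L_j ← ∅
4      for each x in L_{j-1} and each c in {0, p, q, p+q}:
5          t ← x + c
6          while S[t] ≠ S[t-p] and t ∉ L_j:
7              add t to L_j;  t ← t + q
8      for each t in L_j with t ≤ d_j and t ∉ S:
9          add t to S;  job[t] ← j
```

**Correctness.** We show by induction that $L_j=D_j$ and $S=S_j$ after round $j$. Line 1 establishes this for $j=0$.

In round $j\ge1$ we have $S=S_{j-1}$ throughout lines 4–7. The first condition in line 6 therefore says exactly that $t\in D_j$. It follows that $L_j\subseteq D_j$, and that every element of $D_j$ tested in line 6 ends up in $L_j$.

Suppose that some element of $D_j$ does not end up in $L_j$, and let $t$ be the smallest one. By Lemma 4, there are two cases.

- If $t\in D_{j-1}+\{0,p,q,p+q\}$, then $t$ is a starting value in line 5, so it is tested.
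- If $t-q\in D_j$, then $t-q$ is added to $L_j$ at some moment, by minimality of $t$. The next value tested is $t$.

In both cases $t$ ends up in $L_j$, a contradiction. So $L_j=D_j$, and by (2), lines 8–9 turn $S$ into $S_j$.

**Running time.** Store $S$ as a bit array and each $L_j$ as an unsorted list. Keep an array `mark`, initially zero, and set `mark[t]` to $j$ when $t$ is added to $L_j$. During round $j$, we have $t\in L_j$ exactly when `mark[t]` equals $j$. Every test and every insertion thus takes constant time. All positions accessed lie in $[-P,3P]$, so the arrays are initialized once, in time $O(P)$.

In round $j$, the test in line 6 succeeds exactly $|D_j|$ times. It fails once for each pair $(x,c)$, so at most $4|D_{j-1}|$ times. Round $j$ therefore takes time $O(1+|D_{j-1}|+|D_j|)$. By Lemma 3, the total time is $O(n+P)=O(P)$.

**The schedule.** At the end, $S=S_n$ is the set of all loads of feasible sets. For nonzero $t\in S_n$, the value $j=\mathrm{job}[t]$ is the least index with $t\in S_j$. By (1), we have $t\le d_j$ and $t-p_j\in S_{j-1}$. Run job $j$ from time $t-p_j$ to time $t$, replace $t$ by $t-p_j$, and repeat until $t=0$.

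The job indices strictly decrease, so this takes time $O(n)$ and produces an on-time schedule with the chosen load. Starting from $t=\max S_n$ and appending the unused jobs gives an optimal schedule. This proves Theorem 1. ∎

**Example.** Suppose that $p_1=\dots=p_5=1$, $p_6=4$, and all due dates equal $9$. Then $S_5=\{0,\dots,5\}$ and $D_5=\{0,5\}$. In round 6 the starting values are $0,1,4,5,6,9,10$, and the walks have step $q=1$. The walks from $0$ and from $6$ produce $D_6=\{0,1,2,3\}\cup\{6,7,8,9\}$.

## 3. Proof of Theorem 2

Each job is now assigned to one of $m$ machines, where $m$ is fixed. We run the same argument with vectors in place of integers.

Cap and sort the due dates as before. The exchange argument of Section 2.1 applies to each machine separately. Let $S_j\subseteq\mathbb Z^m$ be the set of vectors of machine loads of on-time schedules of subsets of $\{1,\dots,j\}$. Then $S_0=\{0\}$ and $S_{j-1}\subseteq[0,d_j]^m$. With $e_1,\dots,e_m$ the unit vectors, put
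$$
D_{j,i}=S_{j-1}\,\triangle\,(S_{j-1}+p_je_i),\qquad D_j=\bigcup_{i=1}^mD_{j,i}\subseteq[0,P]^m .
$$
Again set $D_0=\{0\}$ and $p_0=1$. Job $j$ is either omitted or run last on some machine, so
$$
S_j=S_{j-1}\cup\bigcup_{i=1}^m\bigl((S_{j-1}+p_je_i)\cap[0,d_j]^m\bigr)=S_{j-1}\cup\bigl(D_j\cap[0,d_j]^m\bigr). \tag{3}
$$

**Counting.** Exactly half of the elements of $D_{j,i}$ lie in $(S_{j-1}+p_je_i)\setminus S_{j-1}$. Such an element either belongs to $S_j\setminus S_{j-1}$, or has its $i$-th coordinate in $(d_j,d_j+p_j]$ and all other coordinates in $[0,P]$. Hence
$$
|D_{j,i}|\le2\bigl(|S_j|-|S_{j-1}|+p_j(P+1)^{m-1}\bigr).
$$
Summing gives
$$
\sum_{j=1}^n\sum_{i=1}^m|D_{j,i}|\le4m(P+1)^m. \tag{4}
$$

**Four points.** Put $p=p_je_i$ and $q=p_{j-1}e_1$. We claim that every $t\in D_{j,i}$ satisfies
$$
t\in D_{j-1}+\{0,p,q,p+q\}\qquad\text{or}\qquad t-q\in D_{j,i}.
$$
For $j=1$ this holds because $D_{1,i}=\{0,p\}$. For $j\ge2$, the proof of Lemma 4 uses only the following two facts about points $x\notin D_{j-1}$, and both remain true.

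- $S_{j-2}[x]=S_{j-2}[x-q]$, because $D_{j-1,1}\subseteq D_{j-1}$.
- $S_{j-1}[x]=S_{j-2}[x]$, by (3).

**Algorithm.** In round $j$, execute lines 4–7 once for each $i$. Use the above $p$ and $q$, let $x$ range over the lists $D_{j-1,1},\dots,D_{j-1,m}$ (over $D_0$ if $j=1$), and give each $i$ its own output list and `mark` array.

The $i$-th execution lists exactly $D_{j,i}$. The proof is that of Section 2.3, applied to a missing element with least first coordinate. After all $m$ executions, update $S$ by (3). With each new vector $t$, record a pair $(j,i)$ such that $t\in D_{j,i}$.

The arrays are indexed by $[-P,3P]^m$ and have size $O(P^m)$. Each round takes time linear in the total length of its own lists and those of the previous round. By (4), the total time is $O(P^m)$.

Finally, scan $S_n$ for a vector $t$ with maximum coordinate sum. If $t\ne0$, its recorded pair $(j,i)$ satisfies $t_i\le d_j$ and $t-p_je_i\in S_{j-1}$. Run job $j$ on machine $i$ so that it ends at time $t_i$, and continue from $t-p_je_i$ until reaching $0$. Appending the unused jobs to any machine gives an optimal schedule. ∎
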